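\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep,leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\AD}{\mathsf{A}_2}
\newcommand{\ADD}{\widehat{\mathsf{A}}_2}
\newcommand{\rs}{r_\star}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\hp}{\widehat{\mathbf{p}}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Ga}{\mathsf{G}_\alpha}
\newcommand{\Ha}{\mathsf{H}_\alpha}
\newcommand{\Wf}{\mathrm{W}_f}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Tail}{\mathrm{Tail}_f}
\newcommand{\Bulk}{\mathrm{Bulk}_f}
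\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{\LARGE A short proof of the universal local optimality\\ of the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leblé showed that, for every completely monotonic function of the square distance, sufficiently small displacements of the hexagonal lattice cannot lower its energy. We give a short proof of this theorem, including its uniform version for families of potentials, that can be checked entirely by hand. The main inequality is obtained by replacing the exponential, on each hexagon of the dual lattice, with a cubic Hermite interpolant.
\end{abstract}

\section{Introduction}
A potential $f:(0,\infty)\to[0,\infty)$ assigns to a locally finite set $\mathsf X\subset\R^2$ the energy per point
\begin{equation}\label{def:E}
\EE_f(\mathsf X):=\liminf_{R\to\infty}\frac1{|\mathsf X\cap \mathrm B_R|}\sum_{x,y\in \mathsf X\cap \mathrm B_R,\ x\ne y}f(|x-y|),
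\end{equation}
where $\mathrm B_R$ is the centered disk of radius $R$. We give a new proof of the main results of \cite{Leble}, according to which the hexagonal lattice minimizes $\EE_f$ locally whenever $f$ is a mixture of Gaussians.

\subsection{The hexagonal lattice}
We normalize the lattice to have covolume $1$, and call $\rs$ its minimal distance:
\[
\AD:=\rs\Big(\Z\,(1,0)+\Z\,\big(\tfrac12,\tfrac{\sqrt3}2\big)\Big),\qquad \rs^2=\frac2{\sqrt3}.
\]
A \emph{perturbation} is a map $\pp:\AD\to\R^2$. It has size $\|\pp\|:=\sup_x|\pp(x)|$ and produces the configuration $\AD+\pp:=\{x+\pp(x):x\in\AD\}$. Only small perturbations matter here, and we always assume $\|\pp\|\le\rs/20$.

\subsection{Main results}
The two statements below are Theorems 1 and 2 of \cite{Leble}. Put $\Phi_\alpha(r):=e^{-\pi\alpha r^2}$.

\begin{theorem}\label{th:gauss}
For every compact set $I\subset(0,\infty)$ there is $\eps>0$ such that $\EE_{\Phi_\alpha}(\AD+\pp)\ge\EE_{\Phi_\alpha}(\AD)$ whenever $\alpha\in I$ and $\|\pp\|\le\eps$.
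\end{theorem}

We say that $f$ is \emph{c.m.s.d.}\ (completely monotonic in the square distance) if $f(r)=g(r^2)$, with $g$ smooth and $(-1)^jg^{(j)}\ge0$ on $(0,\infty)$ for all $j\ge0$. By Bernstein's theorem \cite{Bernstein}, there is then a positive measure $\Wf$ on $[0,\infty)$ such that $f(r)=\int\Phi_\alpha(r)\dd\Wf(\alpha)$ for all $r>0$. For an interval $I=[\alpha_0,\alpha_1]$ with $0<\alpha_0<1<\alpha_1$, set
\[
\Tail(I):=\int_0^{\alpha_0}\alpha^{-1}\dd\Wf+\int_{\alpha_1}^\infty e^{-\frac{\pi\alpha}2\rs^2}\dd\Wf,\qquad
\Bulk:=\int_0^1e^{-\frac\pi\alpha\rs^2}\dd\Wf+\int_1^\infty e^{-\pi\alpha\rs^2}\dd\Wf .
\]

\begin{theorem}\label{th:family}
For every c.m.s.d.\ function $f$ there is $\eps>0$ such that $\EE_f(\AD+\pp)\ge\EE_f(\AD)$ whenever $\|\pp\|\le\eps$. A single $\eps$ serves for a whole family $\mathcal F$ of c.m.s.d.\ functions, provided that
\begin{equation}\label{eq:cond}
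\lim_{\alpha_0\to0,\ \alpha_1\to\infty}\frac{\Tail([\alpha_0,\alpha_1])}{\Bulk}=0\quad\text{uniformly for }f\in\mathcal F.
\end{equation}
\end{theorem}

\subsection{Connection with the literature}
Cohn and Kumar \cite[Conjecture 9.4]{CK} conjectured that $\AD$ is a \emph{global} minimizer of these energies at density $1$.
\begin{itemize}
\item Minimality among lattices is due to Montgomery \cite{Montgomery}. Hardin and Tenpas \cite{HT} treated certain periodic configurations with four or six points per period.
\item Coulangeon and Schürmann \cite{CS} used spherical designs to study the second variation among periodic configurations. As explained in \cite{Leble}, their proof of local optimality had a flaw, which is the subject of their erratum.
\item Leblé \cite{Leble} proved Theorems \ref{th:gauss} and \ref{th:family}. He reduces them to the fact that a certain shifted lattice sum $\Psi(u)$ is minimal at $u=0$. For small $\alpha$, his proof of this fact \cite[Appendix C]{Leble} separates five regimes. One of them requires successive optimizations in four parameters, and the numerical inequalities are checked in a computer notebook.
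\item Two recent preprints of OpenAI \cite{OA1,OA2} prove global minimality, and Faulhuber and Petersen \cite{FP} deduce uniqueness among periodic configurations. Global minimality is much stronger than Theorems \ref{th:gauss} and \ref{th:family}. Both proofs of it solve an infinite Fourier interpolation system and rely on certificates verified in interval arithmetic.
\end{itemize}

\smallskip
We use none of these results, but we keep several ideas from \cite{Leble}. These are the sum $\Psi$ and the use of its central term, the statement of Lemma \ref{lem:quarter} and its application for $\alpha>\sqrt3/\pi$, and the treatment of extreme values of $\alpha$ by a rough lower bound. The simplifications are as follows.
\begin{enumerate}
\item \emph{One computation replaces the five regimes.} For small $u$, Leblé bounds the exponential below by its cubic Taylor polynomial. We use instead the cubic tangent to the exponential at two opposite points, which depend on $|u|$. This works for all $u$ and all shells together. Combining Hermite interpolation with designs is a classical device on spheres \cite{Yudin,CK}; what we add is the choice of nodes for this problem.
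\item \emph{Lemma \ref{lem:quarter} is a direct consequence of the fourth moments of a hexagon.} No eigenvalue computation is needed.
\item \emph{We only move finitely many points, and only use estimates that are locally uniform in $\alpha$.} This removes the periodization, the matrix-valued spectral measures and the splitting into low and high layers. What remains is the standard stability argument of lattice dynamics, see e.g.\ \cite{BH}. Unlike \cite[Proposition 3.1]{Leble}, we do not track how $\eps$ depends on $\alpha$, because neither theorem requires it.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:prelim} states three auxiliary results, of which Proposition \ref{prop:min} is the essential one. Section \ref{sec:proof} derives both theorems from them. They are proved in Appendices \ref{app:finite}, \ref{app:quarter} and \ref{app:min}.

\section{Preliminaries}\label{sec:prelim}

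\subsection{Conventions for Fourier analysis}
We write $\hat\varphi(k):=\int_{\R^2}\varphi(x)e^{-2i\pi k\cdot x}\dd x$, so that $\Ga(x):=e^{-\pi\alpha|x|^2}$ has transform $\alpha^{-1}\mathsf G_{1/\alpha}$. The dual lattice $\ADD$ is $\AD$ turned by a right angle. Its Voronoi cell $\Omega$ has area $1$ and lies in the disk $|k|\le\rs/\sqrt3$. For a Schwartz function $\varphi$, Poisson's formula reads
\begin{equation}\label{eq:poisson}
\sum_{z\in\AD}\varphi(z)e^{-2i\pi k\cdot z}=\sum_{y\in\ADD}\hat\varphi(y+k).
\end{equation}
For $z\in\AD$ and a finitely supported perturbation $\pp$, let
\begin{align*}
D_z\pp(x)&:=\pp(x+z)-\pp(x), & w_z(k)&:=|e^{2i\pi k\cdot z}-1|^2=2-2\cos(2\pi k\cdot z),\\
\hp(k)&:=\sum_{x\in\AD}\pp(x)e^{-2i\pi k\cdot x}, & \NN(\pp)&:=\int_\Omega|k|^2|\hp(k)|^2\dd k.
\end{align*}
Parseval's identity gives, for every real symmetric bilinear form $M$ (extended bilinearly to $\mathbb C^2$),
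\begin{equation}\label{eq:parseval}
\sum_{x\in\AD}M\big(D_z\pp(x),D_z\pp(x)\big)=\int_\Omega w_z(k)\,M\big(\hp(k),\overline{\hp(k)}\big)\dd k.
\end{equation}
Since $w_z(k)\le4\pi^2|z|^2|k|^2$, it follows that
\begin{equation}\label{eq:DN}
\sum_{x\in\AD}|D_z\pp(x)|^2\le4\pi^2|z|^2\,\NN(\pp).
\end{equation}

\subsection{Reduction to finitely supported perturbations}
The standing assumption $\|\pp\|\le\rs/20$ ensures that
\begin{equation}\label{eq:bond}
\tfrac9{10}|z|\le|z+tD_z\pp(x)|\le\tfrac{11}{10}|z|\qquad(x,z\in\AD,\ 0\le t\le1).
\end{equation}
Let $f\ge0$ be nonincreasing, and put $\Sigma_f:=\sum_{z\in\AD\setminus\{0\}}f(|z|)$. For any $\lambda>0$, the series $\sum_{z\neq0} f(\lambda|z|)$ converges exactly when $\int_1^\infty rf(r)\dd r$ does, hence exactly when $\Sigma_f<\infty$. In that case the total change of energy caused by a finitely supported $\pp$ is the absolutely convergent sum
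\begin{equation}\label{def:Delta}
\Delta_f(\pp):=\sum_{z\in\AD\setminus\{0\}}\ \sum_{x\in\AD}\Big(f\big(|z+D_z\pp(x)|\big)-f(|z|)\Big).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $f\ge0$ be nonincreasing and let $0<\eps\le\rs/20$. Suppose either that $\Sigma_f=\infty$, or that $\Sigma_f<\infty$ and $\Delta_f\ge0$ on finitely supported perturbations of size at most $\eps$. Then $\EE_f(\AD+\pp)\ge\EE_f(\AD)$ for every perturbation with $\|\pp\|\le\eps$.
\end{lemma}
The proof is a truncation, see Appendix \ref{app:finite}.

\subsection{Averages over a shell}
A \emph{shell} of a hexagonal lattice is the orbit of a nonzero lattice point under the rotation of angle $\pi/3$. The shells partition the nonzero lattice points. Let $S$ be a shell of radius $r$, and let $\av{\,\cdot\,}$ denote the mean over its six points $s$. On a circle, a polynomial of degree at most $5$ is a trigonometric polynomial of degree at most $5$. Its mean over $S$ is therefore its mean over the circle, that is, $S$ is a $5$-design. In particular odd moments vanish, and for $\xi,\eta\in\R^2$,
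\begin{equation}\label{eq:design}
\begin{gathered}
\av{(s\cdot\xi)(s\cdot\eta)}=\frac{r^2}2\,\xi\cdot\eta,\qquad
\av{(s\cdot\xi)^3(s\cdot\eta)}=\frac{3r^4}8|\xi|^2\,\xi\cdot\eta,\\
\av{(s\cdot\xi)^2(s\cdot\eta)^2}=\frac{r^4}8\big(|\xi|^2|\eta|^2+2(\xi\cdot\eta)^2\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:quarter}
For a shell of $\AD$ of radius $r$, any $k\in\R^2$ and any unit vector $v$,
\[
\av{w_s(k)\,(s\cdot v)^2}\ge\frac{r^2}4\av{w_s(k)}.
\]
\end{lemma}
Appendix \ref{app:quarter} deduces this from \eqref{eq:design}.

\subsection{The minimality inequality}
\begin{proposition}\label{prop:min}
Let $\mathsf L$ be a hexagonal lattice of minimal distance $1$, let $K\ge13/2$, and let $v$ be a unit vector. Define
\[
\Psi(u):=\sum_{x\in\mathsf L}\big((x+u)\cdot v\big)^2e^{-K|x+u|^2}.
\]
Then, for $|u|\le1/\sqrt3$,
\begin{equation}\label{eq:min}
\Psi(u)\ \ge\ e^{-K|u|^2}\cosh(K|u|)\,\Psi(0)\ \ge\ \Psi(0)+3e^{-K}|u|^2 .
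\end{equation}
\end{proposition}
The proof is in Appendix \ref{app:min}.

\section{Proof of Theorems \ref{th:gauss} and \ref{th:family}}\label{sec:proof}
We abbreviate $\Delta_{\Phi_\alpha}$ to $\Delta_\alpha$.

\begin{proposition}\label{prop:gauss}
The following bounds hold for all finitely supported perturbations $\pp$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each compact $I\subset(0,\infty)$ there are $c_I,\eps_I>0$, depending only on $I$, such that
\[
\Delta_\alpha(\pp)\ge c_I\,\NN(\pp)\qquad\text{if }\alpha\in I\text{ and }\|\pp\|\le\eps_I.
\]
\item There is an absolute constant $C_0$ such that
\[
\Delta_\alpha(\pp)\ge-C_0\,\alpha^{-1}e^{-\frac{\pi\alpha}2\rs^2}\,\NN(\pp)\qquad\text{if }\alpha>0\text{ and }\|\pp\|\le\rs/20.
\]
\end{enumerate}
\end{proposition}

Theorem \ref{th:gauss} follows at once from (i) and Lemma \ref{lem:finite}. Part (i) rests on the positivity of the Hessian of the energy, which at frequency $k$ is the bilinear form
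\[
\Ha(k):=\sum_{z\in\AD}w_z(k)\,\nabla^2\Ga(z).
\]
Here
\begin{equation}\label{eq:hess}
\nabla^2\Ga(z)(v,v)=2\pi\alpha\big(2\pi\alpha(z\cdot v)^2-|v|^2\big)\Ga(z).
\end{equation}

\begin{lemma}\label{lem:hessian}
For each compact $I\subset(0,\infty)$ there is $\gamma_I>0$ such that $\Ha(k)(v,v)\ge\gamma_I|k|^2$ for all $\alpha\in I$, all $k\in\Omega$ and all unit vectors $v$.
\end{lemma}

We prove this bound on each of the ranges $\alpha\ge5/9$ and $0<\alpha\le5/9$, with a positive constant depending continuously on $\alpha$, which is enough. Note that $\pi\rs^2=2\pi/\sqrt3>3.62$.

\subsection{The Hessian for large \texorpdfstring{$\alpha$}{alpha}}
Let $\alpha\ge5/9$, so that $\pi\alpha\rs^2>2$. By \eqref{eq:hess} and Lemma \ref{lem:quarter}, applied to each shell,
\[
\Ha(k)(v,v)\ge\pi\alpha\sum_{z\ne0}\big(\pi\alpha|z|^2-2\big)\Ga(z)\,w_z(k),
\]
and every term on the right is nonnegative. We keep the six terms with $|z|=\rs$. For these $|k\cdot z|\le\rs^2/\sqrt3=2/3$. Since $\sin(\pi t)\ge t$ on $[0,2/3]$, we have $w_z(k)=4\sin^2(\pi k\cdot z)\ge4(k\cdot z)^2$. Now \eqref{eq:design} gives
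\[
\Ha(k)(v,v)\ge12\pi\alpha\rs^2\,(\pi\alpha\rs^2-2)\,e^{-\pi\alpha\rs^2}\,|k|^2.
\]

\subsection{The Hessian for small \texorpdfstring{$\alpha$}{alpha}}
Let $\alpha\le5/9$, so that $K:=\pi\rs^2/\alpha>13/2$. The even function $z\mapsto\nabla^2\Ga(z)(v,v)$ has Fourier transform $y\mapsto-4\pi^2\alpha^{-1}(y\cdot v)^2e^{-\frac\pi\alpha|y|^2}$. Hence, by \eqref{eq:poisson},
\[
\Ha(k)(v,v)=\frac{8\pi^2}\alpha\sum_{y\in\ADD}\Big(\big((y+k)\cdot v\big)^2e^{-\frac\pi\alpha|y+k|^2}-(y\cdot v)^2e^{-\frac\pi\alpha|y|^2}\Big)=8\pi K\big(\Psi(k/\rs)-\Psi(0)\big),
\]
where $\Psi$ is formed with $\mathsf L=\rs^{-1}\ADD$. As $|k/\rs|\le1/\sqrt3$, Proposition \ref{prop:min} bounds this below by $24\pi Ke^{-K}\rs^{-2}|k|^2$. This proves Lemma \ref{lem:hessian}. \qed

\subsection{From the Hessian to the energy: proof of Proposition \ref{prop:gauss}}
Apply Taylor's formula to each term of \eqref{def:Delta}. The linear terms cancel, because $\sum_xD_z\pp(x)=0$ for each $z$. Thus
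\begin{equation}\label{eq:taylor}
\Delta_\alpha(\pp)=\sum_{z\ne0}\sum_x\int_0^1(1-t)\,\nabla^2\Ga\big(z+tD_z\pp(x)\big)\big(D_z\pp(x),D_z\pp(x)\big)\dd t.
\end{equation}

\paragraph{Proof of (i).} There are $C,b>0$ such that $|\nabla^3\Ga(y)|\le Ce^{-b|y|^2}$ for all $\alpha\in I$ and $y\in\R^2$. By \eqref{eq:bond} and \eqref{eq:DN}, replacing $\nabla^2\Ga(z+tD_z\pp(x))$ with $\nabla^2\Ga(z)$ in \eqref{eq:taylor} causes an error of at most
\[
C'\,\|\pp\|\sum_{z\ne0}e^{-\frac45b|z|^2}|z|^2\,\NN(\pp)=:C_I\|\pp\|\,\NN(\pp),
\]
with constants depending only on $I$. By \eqref{eq:parseval}, the resulting sum equals $\frac12\int_\Omega\Ha(k)\big(\hp(k),\overline{\hp(k)}\big)\dd k$. Applying Lemma \ref{lem:hessian} to the real and imaginary parts of $\hp(k)$, we obtain
\[
\Delta_\alpha(\pp)\ge\big(\tfrac12\gamma_I-C_I\|\pp\|\big)\NN(\pp).
\]
It suffices to take $c_I=\gamma_I/4$ and $\eps_I=\min\big(\rs/20,\ \gamma_I/(4C_I)\big)$.

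\paragraph{Proof of (ii).} By \eqref{eq:hess}, $\nabla^2\Ga(y)(v,v)\ge-2\pi\alpha\Ga(y)|v|^2$. Insert this in \eqref{eq:taylor}, and use \eqref{eq:bond} and \eqref{eq:DN} again:
\[
\Delta_\alpha(\pp)\ge-4\pi^2\NN(\pp)\sum_{z\ne0}\pi\alpha|z|^2e^{-\frac45\pi\alpha|z|^2}\ge-80\pi^2\,\NN(\pp)\,e^{-\frac{\pi\alpha}2\rs^2}\sum_{z\ne0}e^{-\frac14\pi\alpha|z|^2}.
\]
The second inequality uses $ye^{-4y/5}\le20e^{-y/2}e^{-y/4}$ and $|z|\ge\rs$. The $j$-th shortest nonzero lattice vector satisfies $|z|^2\ge cj$ for an absolute $c>0$. So the last sum is at most $\int_0^\infty e^{-c\pi\alpha j/4}\dd j=4/(c\pi\alpha)$. \qed

\subsection{Mixtures of Gaussians: proof of Theorem \ref{th:family}}
The case $f=0$ is trivial, and Lemma \ref{lem:finite} settles the case $\Sigma_f=\infty$ with $\eps=\rs/20$. We may therefore assume that all potentials satisfy $0<\Sigma_f<\infty$.

\paragraph{Step 1. A single potential satisfies \eqref{eq:cond}.}
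The integral $\int e^{-\frac{\pi\alpha}2\rs^2}\dd\Wf=f(\rs/\sqrt2)$ is finite. In particular $\Wf([0,1])<\infty$ and $0<\Bulk<\infty$. By \eqref{eq:poisson} we have $\alpha^{-1}\le\sum_{z\in\AD}\Ga(z)$, both sides being infinite at $\alpha=0$. Hence
\[
\int_{[0,1]}\alpha^{-1}\dd\Wf\le\Wf([0,1])+\Sigma_f<\infty.
\]
Thus $\Wf(\{0\})=0$, and $\Tail([\alpha_0,\alpha_1])\to0$ by dominated convergence. It remains to prove the statement about families.

\paragraph{Step 2. Two nested intervals.}
Using \eqref{eq:cond}, fix an interval $I$ such that $\Tail(I)\le\frac12\Bulk$ for all $f\in\mathcal F$. The integrand of $\Bulk$ is at most $1$ on $I$, and at most the integrand of $\Tail(I)$ outside $I$. So $\Bulk\le\Wf(I)+\Tail(I)$, which gives $\Bulk\le2\Wf(I)$. Using \eqref{eq:cond} once more, we can then fix a compact interval $J$ with $I\subset J\subset(0,\infty)$ such that
\[
C_0\,\Tail(J)\le c_I\,\Wf(I)\qquad\text{for all }f\in\mathcal F.
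\]

\paragraph{Step 3. Conclusion.}
Let $\pp$ be finitely supported, with $\|\pp\|\le\eps:=\min(\eps_I,\eps_J)$. Restricted to the pairs that meet the support of $\pp$, the sum \eqref{def:Delta} is a difference of two convergent series with nonnegative terms. Tonelli's theorem therefore gives $\Delta_f(\pp)=\int\Delta_\alpha(\pp)\dd\Wf(\alpha)$. By Proposition \ref{prop:gauss}(i), the integrand is at least $c_I\NN(\pp)$ on $I$ and is nonnegative on $J$. Outside $J$ we use (ii). Altogether,
\[
\Delta_f(\pp)\ge\big(c_I\,\Wf(I)-C_0\,\Tail(J)\big)\NN(\pp)\ge0\qquad\text{for all }f\in\mathcal F,
\]
and Lemma \ref{lem:finite} completes the proof. \qed

\appendix

\section{Reduction to finite support: proof of Lemma \ref{lem:finite}}\label{app:finite}
Clearly $\EE_f(\AD)\le\Sigma_f$, so it is enough to show $\EE_f(\AD+\pp)\ge\Sigma_f$. Let $e_R$ be the quantity under the $\liminf$ in \eqref{def:E} for $\mathsf X=\AD+\pp$, and put
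\[
A_R:=\{x\in\AD:x+\pp(x)\in\mathrm B_R\},\qquad\theta_R(z):=\frac{|\{x\in A_R:x+z\notin A_R\}|}{|A_R|}\in[0,1].
\]
Since $\AD\cap\mathrm B_{R-1}\subset A_R\subset\mathrm B_{R+1}$, we have $\theta_R(z)\to0$ as $R\to\infty$ for each fixed $z\in\AD$.

If $\Sigma_f=\infty$, then \eqref{eq:bond} gives $e_R\ge\sum_{z\ne0}(1-\theta_R(z))f(2|z|)$, which tends to infinity by Fatou's lemma.

If $\Sigma_f<\infty$, we apply the hypothesis to $\pp\mathbf 1_{A_R}$. Only ordered pairs with at least one point in $A_R$ are affected. Before the displacement, their total energy is at least $|A_R|\Sigma_f$. Afterwards, the pairs inside $A_R$ contribute $|A_R|e_R$, and the others at most $2|A_R|\sum_{z\ne0}\theta_R(z)f(|z|/2)$. Hence
\[
0\le\frac{\Delta_f(\pp\mathbf 1_{A_R})}{|A_R|}\le e_R-\Sigma_f+2\sum_{z\ne0}\theta_R(z)f(|z|/2).
\]
The last sum tends to $0$ by dominated convergence. \qed

\section{Proof of Lemma \ref{lem:quarter}}\label{app:quarter}
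Write $S=\{\pm s_1,\pm s_2,\pm s_3\}$ with $s_1+s_2+s_3=0$. Let $\zeta_1,\zeta_2,\zeta_3$ be the increments of $x\mapsto e^{2i\pi k\cdot x}$ along the closed path $0,\ s_1,\ s_1+s_2,\ 0$. Then $|\zeta_j|^2=w_{\pm s_j}(k)$ and $\zeta_1+\zeta_2+\zeta_3=0$. Choose $\xi,\eta\in\R^2$ such that $\zeta_j=s_j\cdot\xi+i\,s_j\cdot\eta$ for $j=1,2$. This then holds for $j=3$ as well, so
\[
w_s(k)=(s\cdot\xi)^2+(s\cdot\eta)^2\qquad\text{for all }s\in S.
\]
By \eqref{eq:design}, $\av{(s\cdot\xi)^2(s\cdot v)^2}\ge\frac{r^4}8|\xi|^2=\frac{r^2}4\av{(s\cdot\xi)^2}$. Adding the same inequality for $\eta$ proves the lemma. \qed

\section{Proof of Proposition \ref{prop:min}}\label{app:min}
We may assume $u\ne0$. Put $q:=u\cdot v$.

\paragraph{Step 1. A cubic minorant on each shell.}
Fix a shell $S$ of $\mathsf L$, of radius $r$. Define two constants and two functions of $s\in S$ by
\[
\kappa:=Kr^2,\qquad T:=Kr|u|,\qquad a:=s\cdot v,\qquad t:=-2K\,s\cdot u .
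\]
The contribution of $S$ to $e^{K|u|^2}\Psi(u)$ is $6e^{-\kappa}\av{(a+q)^2e^t}$. The odd moments of $(a,t)$ vanish, and \eqref{eq:design} gives
\[
\av{a^2}=\frac{r^2}2,\qquad\av{at}=-\kappa q,\qquad\av{t^2}=2T^2,\qquad\av{a^2t^2}=\frac{r^2}2T^2+\kappa^2q^2,\qquad\av{at^3}=-3\kappa T^2q.
\]
For any cubic $P(t)=c_0+c_1t+c_2t^2+c_3t^3$, we therefore have
\begin{equation}\label{eq:cubic}
\av{(a+q)^2P(t)}=\Big(\frac{r^2}2+q^2\Big)(c_0+c_2T^2)-2\kappa q^2(c_1+3c_3T^2)+c_2(\kappa^2+T^2)q^2.
\end{equation}
Let $P$ be the cubic that has the same value and derivative as the exponential at $T$ and at $-T$. By Hermite's remainder formula, $e^t-P(t)=e^{\tau}(t^2-T^2)^2/24$ for some real $\tau=\tau(t)$, so $P(t)\le e^t$ on $\R$. Taking even and odd parts in the interpolation conditions, we find
\[
c_0+c_2T^2=c_1+3c_3T^2=\cosh T,\qquad 2c_2T=\sinh T.
\]
Thus \eqref{eq:cubic} yields
\begin{equation}\label{eq:shell}
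\av{(a+q)^2e^t}\ge\frac{r^2}2\cosh T-\beta_r\,q^2,\qquad\beta_r:=(2\kappa-1)\cosh T-(\kappa^2+T^2)\frac{\sinh T}{2T}.
\end{equation}

We sum \eqref{eq:shell} over all shells and add the term $x=0$, which contributes $q^2$. We have $T\ge K|u|$ on every shell, and $\Psi(0)=\sum_{x\ne0}\frac12|x|^2e^{-K|x|^2}$ by \eqref{eq:design}. Hence
\begin{equation}\label{eq:summed}
e^{K|u|^2}\Psi(u)\ge\cosh(K|u|)\,\Psi(0)+(1-B)\,q^2,\qquad B:=\sum_{x\in\mathsf L\setminus\{0\}}\beta_{|x|}\,e^{-K|x|^2}.
\end{equation}

\paragraph{Step 2. The central term absorbs the error.}
We show that $B<1$. The inequality of arithmetic and geometric means gives
\[
2\kappa\cosh T-\kappa^2\frac{\sinh T}{2T}\le\frac{2T\cosh^2T}{\sinh T}=2T\sinh T+\frac{2T}{\sinh T}\le2T\sinh T+2.
\]
Consequently
\[
\beta_r\le\tfrac32T\sinh T-\cosh T+2\le\tfrac14(3T-2)e^T+2,
\]
and the last expression is increasing in $T\ge0$. On the first shell $T\le K/\sqrt3$, so its six points contribute to $B$ at most
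\[
\tfrac32\big(\sqrt3K-2\big)e^{-(1-1/\sqrt3)K}+12e^{-K}<\tfrac{14}{15}+\tfrac1{50}.
\]
Indeed, the left side decreases for $K\ge4$. At $K=13/2$ we have $\frac32(\sqrt3K-2)<14$, $(1-1/\sqrt3)K>2.74>\log15$, and $e^K>600$.

For every other nonzero point, $n:=|x|^2$ is an integer with $n\ge3$. Then $T\le\kappa/3$ and $\kappa\ge13n/2$, so
\[
\beta_{|x|}\,e^{-\kappa}\le2\kappa\, e^{T-\kappa}\le2\kappa\, e^{-2\kappa/3}\le13n\,e^{-4n}.
\]
At most $6n$ lattice points have $|x|^2=n$, because $i^2+ij+j^2=n$ forces $|j|\le n$ and leaves at most two values of $i$ for each $j$. These points thus contribute at most $\sum_{n\ge3}78n^2e^{-4n}<\frac1{100}$: the first term is below $\frac1{200}$, and each further term is less than half the previous one.

Hence $B<\frac{14}{15}+\frac1{50}+\frac1{100}<1$, and \eqref{eq:summed} gives the first inequality in \eqref{eq:min}.

\paragraph{Step 3. Quadratic growth.}
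The function $y\mapsto\log\cosh\sqrt y$ vanishes at $0$, and it is concave because $\tanh(x)/x$ decreases on $(0,\infty)$. Since $3|u|^2\le1$ and $K\ge13/2$,
\[
\log\cosh(K|u|)\ge3|u|^2\log\cosh\frac K{\sqrt3}\ge\big(\sqrt3K-3\log2\big)|u|^2\ge(K+1)|u|^2.
\]
So $e^{-K|u|^2}\cosh(K|u|)\ge1+|u|^2$. The first shell alone gives $\Psi(0)\ge3e^{-K}$, and the second inequality in \eqref{eq:min} follows. \qed

\end{document}
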